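\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\BB}{{\mathbb{B}}}
\newcommand{\TT}{{\partial\DD}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\va}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Left inverses in typical convex domains]{Uniqueness of left inverses and affine rigidity of typical convex domains}
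\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a typical (in the sense of Baire) bounded convex domain in $\CC^n$, $n\geq2$, every complex geodesic has exactly one left inverse. Thus all extremal two-point Nevanlinna-Pick problems in such a domain are uniquely solvable. We deduce that every biholomorphism of a typical convex domain onto any convex domain is affine.
\end{abstract}

\maketitle

\section{Motivation: smooth vs. typical convex domains}

In a bounded plane domain the Carath\'eodory extremal function, or Ahlfors function, is unique up to an automorphism of the unit disc $\DD$ (see \cite{Fis}). In a bounded convex domain $D\subset\CC^n$ the Lempert Theorem identifies the Carath\'eodory extremal functions with {\it left inverses} of {\it complex geodesics}. These are the holomorphic maps $F:D\to\DD$ and $f:\DD\to D$, respectively, with $F\circ f=\id_\DD$. For $n\geq2$ uniqueness fails in the simplest examples. In the ball $\BB_2$ the geodesic $\la\mapsto(\la,0)$ is inverted both by $z_1$ and by $z_1/\sqrt{1-z_2^2}$. In the bidisc the diagonal is inverted by both coordinates.

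A systematic study of this matter was begun by Kosi\'nski and Zwonek \cite{KZ}. They proved that in a smooth strongly linearly convex domain, in particular in a smooth strongly convex one, a left inverse is {\it never} unique. They found uniqueness in convex domains in two situations: when many geodesics join the same two points, and for a coordinate disc in a Reinhardt domain whose boundary is of infinite type along that disc. They also determined the geodesics with a unique left inverse in the symmetrized bidisc and in the tetrablock; in each of these domains both cases occur. Later work has dealt with the symmetrized bidisc \cite{ALY1,ALY3,Gup}, with universal families of extremal functions \cite{ALY2,KZ3}, and with left inverses having affine fibres \cite{Zwo}. The picture that emerges for convex domains is that a unique left inverse is an exception caused by a degeneracy, and that unique geodesics usually have many left inverses. We know of no earlier example of a bounded domain of dimension at least two, convex or not, in which all Carath\'eodory extremal functions are unique.

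We show that, in the sense of Baire category, the picture is the opposite one. {\it In a typical bounded convex domain in $\CC^n$ every complex geodesic has exactly one left inverse} (Theorem~\ref{thm:main}). There is no exceptional set of geodesics. A typical domain is also strictly convex, so its geodesics are unique too. Thus both extremal problems of the Lempert theory always have unique solutions, as in the disc. The same theorem gives uniqueness in every Nevanlinna-Pick problem, with any number of nodes, which is extremal along some analytic disc (Corollary~\ref{cor:pick}).

Unique left inverses have affine fibres, and they are respected by biholomorphisms. So the complex structure of a typical convex domain determines its hyperplane sections. This leads to our second result: {\it every biholomorphism of a typical convex domain onto an arbitrary convex domain is affine} (Theorem~\ref{thm:affine}). The closest statement known to us is the theorem of Mok and Tsai \cite{MT} that an irreducible bounded symmetric domain of rank at least two has only one bounded convex realization up to affine maps. The ball, in contrast, has a great many convex realizations (see \cite{RS}).

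Here is the idea of the proof. In a generic polytope the boundary values of a geodesic run along totally real faces, near which the polytope is a tube over a cone. If we add a very short segment to the polytope, the real part of a geodesic acquires very small jumps. Its imaginary part then has logarithmic singularities, as in the tubes over polygons studied by Zaj\k{a}c \cite{Zaj}. Hence the geodesic makes an excursion along the face whose length does not shrink with the segment. By Julia's lemma all left inverses must nearly agree along the excursion. With many segments the excursions fill a set of uniqueness.

\section{Notation and known facts}

Throughout, $n\geq2$. We write $z\bullet w=\sum z_jw_j$ and denote by $\BB(a,r)$ the open Euclidean ball (or disc). Boundary values of functions on $\DD$ are radial limits and are denoted by the same letters. For an integrable function $w$ on $\TT$, scalar or vector valued, $\wh w$ is its Poisson integral. Differentiation of the Poisson kernel gives
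\begin{equation}\label{eq:grad}
|\nabla\wh w(\la)|\leq\frac{2\,\wh{|w|}(\la)}{1-|\la|},\quad\la\in\DD.
\end{equation}

Let $\KK_n$ be the set of bounded convex domains in $\CC^n$, with the Hausdorff distance between the closures. It is an open subset of a complete metric space, so it is a Baire space. A property holds for a {\it typical} domain if it holds on a dense $G_\de$ subset of $\KK_n$. If $D_k\to D$ in $\KK_n$, then every compact subset of $D$ lies in $D_k$ for large $k$. The support function of $D$ is
$$h_D(\xi):=\sup\{\re\xi\bullet z:z\in D\},\quad\xi\in\CC^n.$$
A {\it polytope} is a domain $P\in\KK_n$ whose closure is the convex hull of a finite set. By its {\it faces} we mean the proper faces of $\overline P$, and their dimensions are real dimensions. The {\it normal cone} $N(V)$ of a face $V$ consists of all $\xi$ such that $\re\xi\bullet z=h_P(\xi)$ on $V$. A vector $\xi$ lies in the relative interior of $N(V)$ exactly when $V$ is the set of all maximizers of $\re\xi\bullet z$ in $\overline P$.

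A holomorphic function $F:D\to\DD$ is a {\it Carath\'eodory extremal} for two different points $z,w$ if it maximizes the Poincar\'e distance between $F(z)$ and $F(w)$. It is a Carath\'eodory extremal for a vector $X\neq0$ at $z$ if it maximizes $|F'(z)\bullet X|/(1-|F(z)|^2)$. The next three known results are needed only in Sections~\ref{sec:pick} and~\ref{sec:affine}.

\begin{theorem}\label{thm:lempert}{\rm (see \cite{Lem}, \cite{JP})}
Let $D\in\KK_n$. Any two different points of $D$ lie on a complex geodesic, and any non-zero vector at a point of $D$ is tangent to one. If $f$ is such a geodesic and $F$ is a Carath\'eodory extremal for the same data, then $F\circ f\in\Aut(\DD)$.
\end{theorem}

\begin{theorem}\label{thm:klee}{\rm (see \cite{Kle}, \cite{Din})}
A typical $D\in\KK_n$ is strictly convex and has $\mathcal C^1$ boundary. In a bounded strictly convex domain the geodesic through two given points is unique up to an automorphism of $\DD$.
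\end{theorem}

\begin{theorem}\label{thm:proj}{\rm (see \cite{Shi})}
Let $D\subset\CC^n$ be a domain and let $\Phi:D\to\CC^n$ be an injective holomorphic map which sends the intersection of $D$ with each complex line into a complex line. Then $\Phi$ is the restriction of a complex projective transformation.
\end{theorem}

Section~\ref{sec:main} contains the uniqueness theorem and its proof. In Section~\ref{sec:pick} we apply it to the Nevanlinna-Pick problem, and in Section~\ref{sec:affine} to convex realizations.

\section{Uniqueness of left inverses in typical convex domains}\label{sec:main}

We allow a finite Blaschke product in place of the identity, as in the $m$-complex geodesics of \cite{KZ2}.

\begin{theorem}\label{thm:main}
A typical domain $D\in\KK_n$ has the following property. If $f:\DD\to D$ and $F,G:D\to\DD$ are holomorphic and $F\circ f=G\circ f$ is a non-constant finite Blaschke product, then $F\equiv G$.

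In particular, every complex geodesic of $D$ has exactly one left inverse.
\end{theorem}

The proof takes up the five subsections below.

\subsection{Admissible pairs and their duals}
Fix an integer $m\geq2$. A pair $(f,F)$ of holomorphic maps $f:\DD\to D$, $F:D\to\DD$ is {\it admissible} in $D\in\KK_n$ if $\BB(f(0),1/m)\subset D$ and $b:=F\circ f$ is a Blaschke product of degree between $1$ and $m$ with all zeros in $\{|\la|\leq1-1/m\}$. The {\it dual} of the pair is the meromorphic map
$$\ga:=(F'\circ f)/b.$$
Harnack's inequality for the functions $h_D(\xi)-\re\xi\bullet f$, $|\xi|=1$, shows that
\begin{equation}\label{eq:depth}
\BB\big(f(\la),2c(1-|\la|)\big)\subset D,\quad\la\in\DD,
\end{equation}
with $c=1/(4m)$. By \eqref{eq:depth} and Montel's theorem, if $D_k\to D$ in $\KK_n$, then any sequence of pairs admissible in $D_k$ has a subsequence converging locally uniformly to a pair admissible in $D$. The Blaschke products then converge uniformly on $\overline\DD$, and the duals converge locally uniformly in $\{1-1/m<|\la|<1\}$.

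Let $\mathcal U_m$ be the set of all $D\in\KK_n$ such that $|F(z)-G(z)|<1/m$ whenever $(f,F)$ and $(f,G)$ are admissible in $D$, $F\circ f=G\circ f$ and $\BB(z,1/m)\subset D$. By the compactness just noted, the complement of $\mathcal U_m$ is closed. Every domain in $\bigcap_m\mathcal U_m$ has the property stated in Theorem~\ref{thm:main}. So {\it it suffices to prove that $\mathcal U_m$ is dense}. From now on $m$ is fixed.

Dual maps go back to Lempert \cite{Lem} and to Royden and Wong (see \cite{JP}); for their relation to $F'\circ f$ see \cite{Zwo}. We prove the properties we need.

\begin{lemma}\label{lem:dual}
Let $(f,F)$ be admissible in $D$. Then $b\ga$ is in the Hardy class $H^1$, and almost everywhere on $\TT$ we have $\ga\neq0$ and
\begin{equation}\label{eq:support}
\re\ga\bullet f=h_D(\ga).
\end{equation}
Moreover, at all points $\la\in\DD$ with $|\la|\geq1-1/(4m)$,
\begin{equation}\label{eq:cov}
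|\wh\ga-\ga|+|\wh{\ga\bullet f}-\wh\ga\bullet f|\leq K_0(1-|\la|),\qquad|\nabla(\wh\ga-\ga)|\leq K_0,
\end{equation}
where $K_0$ depends only on $m$ and on a bound for $|z|$ on $D$.
\end{lemma}

\begin{proof}
For $\psi$ holomorphic in $\DD$ let $R_\psi$ be the sum of the principal parts of $\psi/b$ at its poles in $\DD$. Put
$$H\psi(\la):=\psi(\la)/b(\la)-R_\psi(\la)+R_\psi(1/\bar\la).$$
This function is harmonic in $\DD$, and it equals $\wh{\psi/b}$ if $\psi\in H^1$. Outside the circle $|w|=1-1/(2m)$ the function $R_\psi$ is given by the Cauchy integral of $\psi/b$ over that circle. Therefore $H$ is continuous under locally uniform convergence, and for $|\la|\geq1-1/(4m)$ we have
\begin{equation}\label{eq:H}
\frac{|H\psi-\psi/b|}{1-|\la|}+|\nabla(H\psi-\psi/b)|\leq C_m\max_{|w|=1-1/(2m)}|\psi(w)|.
\end{equation}

Put $\tilde f:=F'\circ f$. For $z\in D$ and $0<t<1$ the function $\psi_t:=\big(b-F((1-t)f+tz)\big)/t$ is bounded, and $\re(\psi_t/b)\geq0$ on $\TT$. Hence $\re H\psi_t\geq0$, and letting $t\to0$ we get
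\begin{equation}\label{eq:pos}
\re H\big(\tilde f\bullet(f-z)\big)\geq0,\quad z\in D.
\end{equation}
As $z$ ranges over $\BB(f(0),1/m)$, this gives $|H\tilde f|\leq m\re H(\tilde f\bullet(f-f(0)))$. So $|H\tilde f|$ has a harmonic majorant, and $\tilde f\in H^1$ by \eqref{eq:H}. Also $\tilde f\not\equiv0$, since $\tilde f\bullet f'=b'$. Taking radial limits in \eqref{eq:pos} for a countable dense set of points $z$, we obtain \eqref{eq:support}. Finally, $|\tilde f(w)|\leq2m/(1-|w|)$ by \eqref{eq:depth}. Thus \eqref{eq:cov} follows from \eqref{eq:H} applied to $\tilde f$ and to $\tilde f\bullet f$.
\end{proof}

\subsection{Discs in generic polytopes}
Let $Y\subset\CC^n$ consist of $n+1$ points which are affinely independent over $\CC$. Let $T_Y$ be the real span of their differences. Then $\CC^n=T_Y\oplus iT_Y$, and we denote by $\sigma_Y$ the conjugate-linear involution fixing $T_Y$. We call a finite set $X\subset\CC^n$ with at least $3(n+1)$ points {\it generic} if
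\begin{enumerate}
\item[(G1)] any $n+1$ points of $X$ are affinely independent over $\CC$;
\item[(G2)] for any three pairwise disjoint $(n+1)$-point sets $Y_1,Y_2,Y_3\subset X$, the only complex subspaces invariant under all the $\sigma_{Y_j}$ are $\{0\}$ and $\CC^n$.
\end{enumerate}

\begin{lemma}\label{lem:dense}
The polytopes $P$ with the following two properties are dense in $\KK_n$: the closure $\overline P$ is the convex hull of a generic set, and the largest diameter $\mu$ of a face satisfies $2\mu(\diam P)^3<m^{-4}$.
\end{lemma}

\begin{proof}
Strictly convex domains are dense in $\KK_n$. If polytopes converge to such a domain, the diameters of their faces tend to zero. So it suffices to show that generic $N$-tuples are dense in $(\CC^n)^N$ for $N\geq3(n+1)$.

Condition (G1) is open and dense. Given (G1), condition (G2) for one triple is open, by compactness of the Grassmannians. To see that it is dense, fix $0<k<n$ and put $s=k(n-k)$. The complex Grassmannian $\mathcal G$ of $k$-planes has real dimension $2s$, and the $\sigma_{Y_j}$-invariant planes form a submanifold $\mathcal R_j$ of real dimension $s$. The map
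$$GL_n(\CC)^3\times\mathcal R_1\times\mathcal R_2\times\mathcal R_3\to\mathcal G^3,\quad(g_j,L_j)_j\mapsto(g_jL_j)_j,$$
is a submersion. The preimage of the diagonal thus has dimension $\dim GL_n(\CC)^3+3s-4s$. Its projection to $GL_n(\CC)^3$ is therefore a null set. Hence the sets $g_1Y_1,g_2Y_2,g_3Y_3$ satisfy (G2) for almost all $(g_1,g_2,g_3)$. Since the $Y_j$ are disjoint, they can be moved independently. There are finitely many triples, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:faces}
Let $P$ be as in Lemma~\ref{lem:dense}, and let $(f,F)$ be admissible in $P$ with dual $\ga$. Then $\ga\bullet v\not\equiv0$ for every $v\in\CC^n\setminus\{0\}$. Moreover, for almost every $\zeta\in\TT$ there is a totally real $n$-dimensional face $V$ such that $f(\zeta)$ and $\ga(\zeta)$ lie in the relative interiors of $V$ and $N(V)$, respectively.
\end{prop}

\begin{proof}
Let $A(\zeta)$ be the face containing $f(\zeta)$ in its relative interior, and let $A'(\zeta)$ be the face of all maximizers of $\re\ga(\zeta)\bullet z$. By Lemma~\ref{lem:dual} they are defined almost everywhere, and $A(\zeta)\subset A'(\zeta)$. After discarding a null set, we may assume that each pair $(A,A')$ which occurs does so on a set $\Theta$ of positive measure.

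Let $L\neq\{0\}$ be the complex span of the differences of values of $f$, and let $L':=\{v:\ga\bullet v\equiv0\}\neq\CC^n$. By boundary uniqueness in $H^1$, for each of the sets $\Theta$ we have
$$L=\operatorname{span}_\CC\{f(\zeta)-f(\zeta'):\zeta,\zeta'\in\Theta\},\qquad L'=\{v:\ga(\zeta)\bullet v=0\text{ for }\zeta\in\Theta\}.$$
We draw four conclusions about the faces which occur.
\begin{enumerate}
\item[(i)] If $L=\CC^n$, then every $A$ spans $\CC^n$ over $\CC$, so $\dim A\geq n$.
\item[(ii)] If $L'=\{0\}$, then every $A'$ has $\dim A'\leq n$. Indeed, a face $A'$ of larger dimension is parallel to a complex line, and that line lies in $L'$.
\item[(iii)] If $L\neq\CC^n$, then no three faces $A$ with $\dim A\leq n$ are pairwise disjoint. Otherwise they lie in the real affine spans of three disjoint $(n+1)$-point sets $Y_j\subset X$. Then $L$ is spanned by vectors from $T_{Y_j}$, so it is $\sigma_{Y_j}$-invariant for each $j$, contrary to (G2).
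\item[(iv)] If $L'\neq\{0\}$, then no three faces $A'$ with $\dim A'\geq n$ are pairwise disjoint. Otherwise let $Y_j$ consist of $n+1$ vertices of the $j$-th face. For $\zeta$ in the corresponding set $\Theta$ the functional $\ga(\zeta)$ is purely imaginary on $T_{Y_j}$, so $\ga(\zeta)\bullet\sigma_{Y_j}v=-\overline{\ga(\zeta)\bullet v}$. Thus $L'$ is $\sigma_{Y_j}$-invariant for each $j$, contrary to (G2).
\end{enumerate}

Suppose that $L\neq\CC^n$ or $L'\neq\{0\}$. Then almost every $f(\zeta)$ lies in a face to which (iii) or (iv) applies. If both inequalities hold, this follows from $A\subset A'$. If only one holds, it follows from $A\subset A'$ together with (i) or (ii). Take a maximal pairwise disjoint family among the faces in (iii), and another among those in (iv). Each has at most two members. Hence there are points $a_1,\dots,a_4\in\partial P$ such that almost every $f(\zeta)$ is within $2\mu$ of one of them.

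Choose unit vectors $\xi_j$ with $|\xi_j\bullet(f(0)-a_j)|\geq1/m$. The bounded holomorphic function $\prod_{j=1}^4\xi_j\bullet(f-a_j)$ has modulus at least $m^{-4}$ at $0$, and at most $2\mu(\diam P)^3$ almost everywhere on $\TT$. This is impossible.

So $L=\CC^n$ and $L'=\{0\}$. By (i) and (ii), $A=A'$ is a face of dimension $n$ which spans $\CC^n$ over $\CC$, that is, a totally real one.
\end{proof}

\subsection{Discs near a totally real face}\label{ss:local}
In this subsection and the next we fix a polytope $P$, a totally real $n$-dimensional face $V$, and points $p$ and $\nu$ in the relative interiors of $V$ and $N(V)$. We pass to complex affine coordinates in which $V\subset i\RR^n$. Admissibility keeps its original meaning, and \eqref{eq:depth}, \eqref{eq:support}, \eqref{eq:cov} remain true with other constants $c$ and $K_0$.

Now $N(V)$ is an $n$-dimensional cone in $\RR^n$ on which $h_P=0$. There are an open convex cone $\mathcal C\subset\RR^n$ and a number $r\in(0,1)$ such that
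\begin{equation}\label{eq:tube}
P\cap\BB(p,5r)=(\mathcal C+i\RR^n)\cap\BB(p,5r),\qquad\RR^n\cap\BB(\nu,5r)\subset N(V).
\end{equation}
Let $y,\xi_0\in\RR^n$ satisfy $|iy-p|\leq3r$ and $|\xi_0-\nu|\leq3r$. Moving $y$ and $\xi_0$ by real vectors of length $r$, we get from \eqref{eq:tube} that
\begin{equation}\label{eq:sharp}
h_P(\xi)-\re(\xi\bullet iy)\geq r|\im\xi|\quad(\xi\in\CC^n),\qquad-\xi_0\bullet\re z\geq r|\re z|\quad(z\in\overline P).
\end{equation}

We consider the domains
\begin{equation}\label{eq:D}
D=P+\eps Z,\qquad Z=\sum_j[-v_j,v_j],\qquad\eps>0,\quad\eps\sum_j|v_j|<r,
\end{equation}
where $(v_j)$ is a finite family in $\CC^n$, called the {\it generators} of $Z$. The empty family is allowed and gives $D=P$. Put $e_j:=\re v_j$.

Let $(f,F)$ be admissible in $D$, and put $u_j:=\re\ga\bullet v_j$ on $\TT$. Choose a measurable decomposition of the boundary values,
$$f=g+\eps\sum s_jv_j,\qquad g(\zeta)\in\overline P,\quad s_j(\zeta)\in[-1,1].$$
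Since $h_D(\ga)=h_P(\ga)+\eps\sum|u_j|$, equation \eqref{eq:support} forces
\begin{equation}\label{eq:sign}
\re\ga\bullet g=h_P(\ga),\qquad s_ju_j=|u_j|\quad\text{almost everywhere.}
\end{equation}
Let $S_j$ be a holomorphic function on $\DD$ with $\re S_j=\wh{s_j}$. Fix $\rho_0\in(0,1/(4m))$ with $K_0\rho_0<r$. We call $\la\in\DD$ {\it good} if
$$|\la|\geq1-\rho_0,\qquad|f(\la)-p|\leq2r,\qquad|\ga(\la)-\nu|\leq2r.$$

\begin{lemma}\label{lem:good}
There is a constant $K$, independent of $Z$, $\eps$ and $(f,F)$, such that at every good point $\la$
\begin{align}
|\im\ga|+\Big|\re\Big(f-\eps\sum S_je_j\Big)\Big|&\leq K(1-|\la|),\label{eq:a}\\
|\ga'|+\Big|f'-\eps\sum S_j'e_j\Big|&\leq K,\label{eq:b}\\
\eps\,|\wh{u_j}|\,|S_j'|&\leq K\quad\text{for each }j.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Put $y:=\im\wh g(\la)$ and $\xi_0:=\re\wh\ga(\la)$. As $\la$ is good, $|iy-p|\leq3r$ and $|\xi_0-\nu|\leq3r$. At $\la$ we have $\re(\wh\ga\bullet\wh g)=\re(\wh\ga\bullet iy)+\xi_0\bullet\re\wh g$. Hence \eqref{eq:sign} gives
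\begin{multline*}
\re\big(\wh{\ga\bullet f}-\wh\ga\bullet f\big)=\Big[\wh{h_P(\ga)}-\re(\wh\ga\bullet iy)\Big]+\Big[-\xi_0\bullet\re\wh g\Big]+\eps\sum\Big[\wh{|u_j|}-\wh{u_j}\,\wh{s_j}\Big]\\
\geq r\,\wh{|\im\ga|}+r\,\wh{|\re g|}+\eps\sum|\wh{u_j}|\,(1-\omega_j\wh{s_j}),
\end{multline*}
where $\omega_j=\pm1$ is chosen so that $\omega_j\wh{u_j}(\la)\geq0$. For the first two brackets we have integrated \eqref{eq:sharp} against the Poisson kernel at $\la$.

All the terms in the last line are non-negative, so by \eqref{eq:cov} each is at most $K_0(1-|\la|)$. Since $\re(f-\eps\sum S_je_j)=\re\wh g$, this and \eqref{eq:cov} give \eqref{eq:a}. Apply \eqref{eq:grad} to $\im\ga$ and $\re g$. Together with \eqref{eq:cov} and the Cauchy-Riemann equations, this gives \eqref{eq:b}. Applying \eqref{eq:grad} to the non-negative function $1-\omega_js_j$ gives \eqref{eq:c}.
\end{proof}

Fix $\zeta_0\in\TT$ and $\rho\in(0,\rho_0)$ with $4K\rho<r$. Put
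$$\Omega:=\DD\cap\BB(\zeta_0,\rho),\qquad\Gamma:=\TT\cap\BB(\zeta_0,\rho).$$
We call a pair $(f,F)$ admissible in $P$ {\it regular} if $|f(\la_0)-p|<r/2$ and $|\ga(\la_0)-\nu|<r/2$ at some point $\la_0\in\Omega$.

\begin{lemma}\label{lem:regular}
For a regular pair the maps $f$ and $\ga$ are $K$-Lipschitz on $\Omega$. They extend holomorphically to the union of $\Omega$, $\Gamma$ and the reflection of $\Omega$ in $\TT$, where $|f-p|\leq r$ and $|\ga-\nu|\leq r$. On $\Gamma$ we have $f\in i\RR^n$ and $\ga\in\RR^n$.
\end{lemma}

\begin{proof}
Move along a segment from $\la_0$ in the convex set $\Omega$. As long as the points are good, \eqref{eq:b} with no generators shows that $f$ and $\ga$ have changed by at most $2K\rho<r/2$. By continuity all points of $\Omega$ are good, and the stated bounds hold on $\Omega$. Now \eqref{eq:a} gives $\re f=\im\ga=0$ on $\Gamma$, and the reflection principle applies.
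\end{proof}

\subsection{Excursions along the face}
Fix a unit vector $u\in\mathcal C$. We first record a version of Julia's lemma.

\begin{lemma}\label{lem:julia}
There is a constant $K_1$, independent of $Z$ and $\eps$, with the following property. Let $(f,F)$ be admissible in a domain \eqref{eq:D}, let $|f(\la)-p|\leq2r$, and put $\de:=c(1-|\la|)$. Then
$$\big|F\big(f(\la)+(s-\de)u\big)-b(\la)\big|\leq K_1s\quad\text{whenever }\de\leq s\leq r/2.$$
\end{lemma}

\begin{proof}
By \eqref{eq:depth} the point $z:=f(\la)-\de u$ lies in $D$. It is the sum of a point of $P\cap\BB(p,4r)$ and a point of $\eps Z$. So \eqref{eq:tube} shows that $z+wu\in D$ for $\re w\geq0$, $|w|<r$. Thus $\va(w):=F(z+wu)$ maps the disc $\BB(r/2,r/2)$ to $\DD$, and $\va(\de)=b(\la)$. Put $Q:=|1-\overline{\va(\de)}\va(s)|$. The Schwarz-Pick Lemma gives
$$\frac{Q^2}{(1-|\va(\de)|^2)(1-|\va(s)|^2)}\leq\frac{(\de+s)^2}{\de s}\leq\frac{4s}{\de}.$$
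Since $1-|\va(s)|^2\leq2Q$, we get $|\va(s)-\va(\de)|\leq Q\leq8s(1-|b(\la)|^2)/\de$. The Blaschke products of admissible pairs have uniformly bounded derivatives, so $(1-|b(\la)|^2)/\de$ is bounded.
\end{proof}

For holomorphic $F,G:P\to\DD$ define the closed set
$$E(F,G):=\{q\in i\RR^n:\ |q-p|\leq3r/2,\ \ |(F-G)(q+su)|\leq2K_1s\ \text{ for }0<s\leq r/2\}.$$
For $q\in i\RR^n$ and $e\in\RR^n\setminus\{0\}$ put $I(q,e):=\{q+ite/|e|:0\leq t\leq r/2\}$. The next proposition is the key step.

\begin{prop}\label{prop:exc}
Fix $Z$ and let $\eps_k\to0$. Let $(f_k,F_k)$ and $(f_k,G_k)$ be admissible in $P+\eps_kZ$, with $F_k\circ f_k=G_k\circ f_k$. Assume that they converge to $(f,F)$ and $(f,G)$, and that $(f,F)$ is regular with dual $\ga$. Let $\zeta\in\Gamma$ be such that
\begin{itemize}
\item $\ga\bullet e_1$ changes sign at $\zeta$;
\item $\ga(\zeta)\bullet e_j\neq0$ for all $j\neq1$ with $e_j\neq0$.
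\end{itemize}
Then one of the segments $I(f(\zeta),e_1)$, $I(f(\zeta),-e_1)$ lies in $E(F,G)$.
\end{prop}

\begin{proof}
Put $q:=f(\zeta)$. Let $\ga_k$ and $S_{j,k}$ be associated with $(f_k,F_k)$. Take a small $\tau>0$, so that $6K\tau<r$ and $\Omega_\tau:=\DD\cap\BB(\zeta,\tau)\subset\Omega$, and put $\la_\tau:=(1-\tau/2)\zeta$. By Lemma~\ref{lem:regular}, for large $k$ we have
$$|f_k(\la_\tau)-q|\leq K\tau,\qquad|\ga_k(\la_\tau)-\ga(\zeta)|\leq K\tau.$$
Let $W_k$ be the set of all $\la\in\Omega_\tau$ such that $|f_k-q|\leq r/2$ on the segment $[\la_\tau,\la]$. By \eqref{eq:b} and continuity along such segments, all points of $W_k$ are good for $(f_k,F_k)$, and $|\ga_k-\ga(\zeta)|\leq3K\tau$ on $W_k$.

If $\tau$ is small enough, \eqref{eq:cov} now gives $|\re\wh{\ga_k}\bullet v_j|\geq|\ga(\zeta)\bullet e_j|/2$ on $W_k$ for all $j\neq1$ with $e_j\neq0$. By \eqref{eq:c} the corresponding terms $\eps_kS_{j,k}'e_j$ are bounded on $W_k$, independently of $k$ and $\tau$. Integrating \eqref{eq:b}, we obtain
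\begin{equation}\label{eq:line}
\big|f_k(\la)-q-\eps_k\big(S_{1,k}(\la)-S_{1,k}(\la_\tau)\big)e_1\big|\leq K'\tau,\quad\la\in W_k,
\end{equation}
where $K'$ does not depend on $k$ or $\tau$.

We claim that $W_k\neq\Omega_\tau$ for large $k$. Suppose that $W_k=\Omega_\tau$ for infinitely many $k$. For these $k$ the maps $\ga_k$ are $K$-Lipschitz on $\Omega_\tau$, so they converge to $\ga$ uniformly on $\overline{\Omega_\tau}$. By \eqref{eq:a} they are real on the arc $\TT\cap\BB(\zeta,\tau)$, hence real analytic there. For large $k$ the function $\ga_k\bullet e_1=\re\ga_k\bullet v_1$ takes both signs on this arc, so it changes sign at an isolated zero $\zeta'$. By \eqref{eq:sign} the boundary values of $\re S_{1,k}$ are $1$ on one side of $\zeta'$ and $-1$ on the other. Thus $S_{1,k}$ has a logarithmic singularity at $\zeta'$. But \eqref{eq:line} shows that $S_{1,k}$ is bounded on $\Omega_\tau$. This contradiction proves the claim.

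Therefore, for large $k$, some segment in $W_k$ is mapped by $f_k$ to a path which starts within $K\tau$ of $q$ and ends at distance $r/2$ from $q$. Since $|\re S_{1,k}|\leq1$, inequality \eqref{eq:line} keeps this path within $K'\tau+2\eps_k|e_1|$ of the real line $q+i\RR e_1$. Let $\tau\to0$ and $k\to\infty$ along a diagonal subsequence. We find a sign such that every $q'\in I(q,\pm e_1)$ is a limit of points $f_k(\la_k)$ with $\la_k\to\zeta$.

Apply Lemma~\ref{lem:julia} at $\la_k$ to both pairs, which have the same Blaschke product. For fixed $s\in(0,r/2]$ and large $k$ we get
$$\big|(F_k-G_k)\big(f_k(\la_k)+(s-\de_k)u\big)\big|\leq2K_1s,\qquad\de_k=c(1-|\la_k|)\to0.$$
The arguments tend to $q'+su\in P$. Hence $q'\in E(F,G)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
Let $P$ be as in Lemma~\ref{lem:dense}. It suffices to show that $P\in\overline{\mathcal U_m}$. Suppose that this is false.

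\smallskip
{\it Step 1. The perturbations.} Choose $d\in\CC^n$ which is not parallel to any $n$-dimensional face of $P$, and a sequence $(w_\alpha)_{\alpha\geq1}$ dense in the unit ball of $\CC^n$. For each $M\geq2$ choose positive integers $L_M,\dots,L_1$ and then positive numbers $\eta_1,\dots,\eta_M$, all depending on $M$, such that
\begin{equation}\label{eq:scales}
L_\alpha\geq M\Big(M+\sum_{\beta>\alpha}L_\beta\Big),\qquad ML_\alpha\eta_\alpha\leq\eta_{\alpha-1},\qquad\eta_0:=1.
\end{equation}
Let $Z_M$ have the generators
$$v_{\alpha,l}:=w_\alpha+l\eta_\alpha d,\qquad1\leq\alpha\leq M,\quad1\leq l\leq L_\alpha.$$
Each $w_\alpha$ is replaced by a cluster of nearby vectors in order to secure the second hypothesis of Proposition~\ref{prop:exc}.

For fixed $M$ and all small $\eps$ we have $P+\eps Z_M\notin\mathcal U_m$. Take pairs and points witnessing this, and let $\eps\to0$ along a subsequence. We obtain pairs $(f_M,F_M)$ and $(f_M,G_M)$ admissible in $P$. Along a subsequence of the $M$'s these converge to pairs $(f,F)$ and $(f,G)$, and the witnessing points converge to a point $z\in P$ with $|F(z)-G(z)|\geq1/m$. We shall reach a contradiction by proving that $F\equiv G$.

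Let $\ga_M$ and $\ga$ be the duals of $(f_M,F_M)$ and $(f,F)$. Choose $\zeta_0\in\TT$ and $V$ as in Proposition~\ref{prop:faces}. We use the setting of Subsection~\ref{ss:local} with $p=f(\zeta_0)$ and $\nu=\ga(\zeta_0)$. Since these are radial limits, $(f,F)$ is regular, and so is $(f_M,F_M)$ for large $M$. By Lemma~\ref{lem:regular} and Vitali's theorem, $f_M\to f$ and $\ga_M\to\ga$ locally uniformly in a neighbourhood of $\Gamma$.

In the new coordinates $\re d\neq0$, and the vectors $\re w_\alpha$ form a bounded set dense in a neighbourhood of $0\in\RR^n$. By Proposition~\ref{prop:faces} there is a closed arc $J\subset\Gamma$, with non-empty interior, on which $\ga\bullet\re d\neq0$. Put $E:=E(F,G)$.

\smallskip
{\it Step 2. If $e\in\RR^n$ and $\ga\bullet e$ has a simple zero at an interior point $\zeta$ of $J$, then one of the segments $I(f(\zeta),\pm e)$ lies in $E$.}

Simple zeros persist under small changes of $e$, and $E$ is closed. So we may assume that $e=\re w_\alpha$ for some fixed $\alpha$.

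There is an integer $N$ such that, for all large $M$ and all $e'\in\RR^n\setminus\{0\}$, the function $\ga_M\bullet e'$ has at most $N$ zeros on $J$. This follows from Hurwitz's theorem and compactness of the unit sphere, because no function $\ga\bullet e'$ vanishes identically.

For large $M$ the real functions
$$g_{M,\beta}:=-\frac{\ga_M\bullet\re w_\beta}{\ga_M\bullet\re d}$$
are Lipschitz on $J$, with a constant $\Lambda$ independent of $M$ and $\beta$. The function $\ga_M\bullet\re v_{\beta,l}$ vanishes exactly where $g_{M,\beta}=l\eta_\beta$. On a fixed neighbourhood of $\zeta$ the derivative of $g_{M,\alpha}$ has modulus at least some $\kappa>0$. Also $g_{M,\alpha}(\zeta)\to0$ and $L_\alpha\eta_\alpha\leq1/M$. Hence, for large $M$, there are $L_\alpha$ different points $\zeta_{M,l}$ with $g_{M,\alpha}(\zeta_{M,l})=l\eta_\alpha$, and $\ga_M\bullet\re v_{\alpha,l}$ changes sign at $\zeta_{M,l}$. These points lie in an arc $J_M$ of length at most $L_\alpha\eta_\alpha/\kappa$, and the arcs $J_M$ shrink to $\zeta$.

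Call $\zeta_{M,l}$ {\it shared} if it is a zero of $\ga_M\bullet\re v_{\beta,l'}$ for some $(\beta,l')\neq(\alpha,l)$ with $\re v_{\beta,l'}\neq0$. We count the shared points.
\begin{itemize}
\item The case $\beta=\alpha$ produces none.
\item Each $\beta>\alpha$ produces at most $NL_\beta$.
\item Let $\beta<\alpha$. By \eqref{eq:scales} the oscillation of $g_{M,\beta}$ on $J_M$ is at most $\Lambda\eta_{\alpha-1}/(\kappa M)$, which is less than $\eta_\beta$ for large $M$. So at most one $l'$ is relevant, and $\beta$ produces at most $N$ shared points.
\end{itemize}
By \eqref{eq:scales} there are at most $NL_\alpha/M$ shared points in all. Thus for large $M$ some $\zeta_{M,l}$ is not shared. Proposition~\ref{prop:exc}, with $v_{\alpha,l}$ as the first generator, shows that one of the segments $I(f_M(\zeta_{M,l}),\pm\re v_{\alpha,l})$ lies in $E(F_M,G_M)$. As $M\to\infty$ we have $f_M(\zeta_{M,l})\to f(\zeta)$ and $\re v_{\alpha,l}\to e$. Since $r$ and $K_1$ do not depend on $M$, the assertion follows.

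\smallskip
{\it Step 3. The set $E$ has non-empty interior in $i\RR^n$.}

On the $n$-dimensional manifold $\{(\zeta,w)\in\operatorname{int}J\times\RR^n:\ga(\zeta)\bullet w=0\}$ consider the map
$$\Psi(\zeta,w):=f(\zeta)+iw\in i\RR^n.$$
We have $\ga(\zeta)\bullet\zeta f'(\zeta)=\zeta b'(\zeta)/b(\zeta)>0$. So $\Psi$ is a diffeomorphism from the part of this manifold where $\zeta\in J'$ and $|w|<t$ onto an open set, for some open arc $J'$ and some $t\in(0,r/2)$. Let $\mathcal O$ be the open subset of that part on which $\ga'(\zeta)\bullet w\neq0$. It is non-empty, since otherwise $\ga$ would have constant direction, which Proposition~\ref{prop:faces} excludes because $n\geq2$.

By Step 2, $\mathcal O$ is covered by the closed set $\Psi^{-1}(E)$ and its image under $w\mapsto-w$. One of these two sets, and hence both, has an interior point in $\mathcal O$. Therefore $E$ contains a non-empty open subset $O$ of $i\RR^n$.

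\smallskip
{\it Step 4. Conclusion.} Let $q\in O$. The function $w\mapsto(F-G)(q+wu)$ is holomorphic in the half-disc $\{\re w>0,\ |w|<r\}$. For small real $x$ the point $q+ixu$ lies in $O$. So near $w=0$ the modulus of this function is at most $2K_1\re w$, and by reflection it vanishes identically. Thus $F=G$ on $O+(r/2)u$, which is an open piece of a totally real $n$-plane inside $P$. Hence $F\equiv G$. This contradiction proves that $\mathcal U_m$ is dense and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Nevanlinna-Pick problem in typical convex domains}\label{sec:pick}

\begin{cor}\label{cor:pick}
A typical $D\in\KK_n$ is strictly convex, has $\mathcal C^1$ boundary, and has the following properties.
\begin{enumerate}
\item[(a)] For any two different points of $D$, both the complex geodesic and the Carath\'eodory extremal are unique up to automorphisms of $\DD$. So is the Carath\'eodory extremal for any non-zero tangent vector.
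\item[(b)] Let $z_1,\dots,z_N\in D$ be different points and let $\la_1,\dots,\la_N\in\DD$. Suppose that $z_j=f(\mu_j)$ for some holomorphic $f:\DD\to D$, and that the problem $\mu_j\mapsto\la_j$ in $\DD$ has no solution of supremum norm less than one. Then at most one holomorphic $F:D\to\DD$ satisfies $F(z_j)=\la_j$ for all $j$.
\end{enumerate}
\end{cor}

\begin{proof}
Everything except (b) follows from Theorems~\ref{thm:lempert}, \ref{thm:klee} and~\ref{thm:main}. In (b), if $F$ and $G$ are solutions, then $F\circ f$ and $G\circ f$ solve an extremal problem in $\DD$. By Pick's theorem they are the same non-constant finite Blaschke product, so $F\equiv G$.
\end{proof}

\begin{rem}
A family of holomorphic functions $D\to\DD$ is called {\it universal} if it contains a Carath\'eodory extremal for all data (see \cite{ALY2}, \cite{KZ3}). In a typical convex domain every universal family contains all left inverses, up to automorphisms of $\DD$. So there is a smallest universal family.
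\end{rem}

\begin{rem}
Let $D$ be typical, and let $\Phi:D\to\BB_N$ be a holomorphic map which preserves the Kobayashi distance between one pair of different points. Then $\Phi(D)$ lies in a complex line. Indeed, after an automorphism of the ball we have $\Phi(f(\la))=(\la,0,\dots,0)$ for a geodesic $f$ of $D$. For $j\geq2$ both $\Phi_1$ and $\Phi_1/\sqrt{1-\Phi_j^2}$ are left inverses of $f$, so $\Phi_j\equiv0$.
\end{rem}

\begin{rem}
By Theorem~3.1 of \cite{KZ}, the domains in which no left inverse is unique are dense in $\KK_n$ as well. Our proof gives no explicit domain with the property of Theorem~\ref{thm:main}. It also leaves open whether uniqueness holds for extremal problems with three or more nodes which are not extremal along any disc.
\end{rem}

\section{Convex realizations of typical convex domains}\label{sec:affine}

\begin{theorem}\label{thm:affine}
For a typical $D\in\KK_n$, every biholomorphism of $D$ onto a convex domain in $\CC^n$, bounded or not, is a complex affine map.
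\end{theorem}

We begin with an observation on fibres. For bounded domains it also follows from Lempert's construction of left inverses (see \cite{Lem}, \cite{Zwo}).

\begin{lemma}\label{lem:fibres}
Let $f$ be a complex geodesic in an arbitrary convex domain $D\subset\CC^n$, and suppose that $F$ is its only left inverse. Then $F^{-1}(\la)=D\cap\big(f(\la)+\ker F'(f(\la))\big)$ for all $\la\in\DD$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ the function $z\mapsto F\big(tz+(1-t)f(F(z))\big)$ is a left inverse of $f$, so it equals $F$. Differentiating at $t=0$, we see that $F^{-1}(\la)$ lies in the stated hyperplane section. Since $F'(f(\la))\neq0$, the fibre is a hypersurface near $f(\la)$, so it contains an open piece of the section. The section is connected, and the identity principle gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $D$ have the property of Theorem~\ref{thm:main}, and let $\Phi:D\to D'$ be a biholomorphism onto a convex domain. We first show that $\Phi$ is projective.

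Take $z\in D$ and a complex hyperplane $z+\ker\xi$. The set of derivatives $F'(z)$ of holomorphic functions $F:D\to\DD$ with $F(z)=0$ is a compact, convex, balanced neighbourhood of $0$. After rescaling, $\xi=F'(z)$ is a boundary point of this set. A supporting functional at $\xi$ provides a vector $X\neq0$ for which $F$ is a Carath\'eodory extremal. By Theorem~\ref{thm:lempert}, $F$ is a left inverse of a geodesic $f$ with $f(0)=z$. It is the only one, so $F\circ\Phi^{-1}$ is the only left inverse of $\Phi\circ f$ in $D'$. By Lemma~\ref{lem:fibres}, applied in both domains, $\Phi$ maps $D\cap(z+\ker\xi)$ onto a hyperplane section of $D'$. Intersecting $n-1$ independent hyperplanes through $z$, we see that $\Phi$ maps line sections into lines. By Theorem~\ref{thm:proj}, $\Phi$ is projective.

It remains to exclude non-affine projective maps. For $m\geq1$ let $\mathcal W_m$ be the set of all $D\in\KK_n$ with the following property: there is a complex hyperplane $H$ with $H\cap D=\emptyset$ and $\dist(0,H)\leq m$, such that a projective transformation $T$ sending $H$ to infinity has convex image $T(D)$. Two such transformations for the same $H$ differ by an affine map, so the choice of $T$ does not matter. We show that $\mathcal W_m$ is closed and contains no polytope. It is then nowhere dense, and the theorem follows.

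Let $\mathcal W_m\ni D_k\to D$. We may assume that $H_k\to H$ and $T_k\to T$. Then $H\cap D=\emptyset$. Let $U$ be open and relatively compact in $T(D)$. For large $k$ the convex set $T_k(D_k)$ contains $U$, and hence its convex hull $U'$. In the limit $T^{-1}(U')\subset\overline D$. This set is open, so it lies in $D$. Thus $T(D)$ is convex and $D\in\mathcal W_m$.

Now let $P$ be a polytope and $H$ a complex hyperplane missing $P$. Since $P$ is bounded and $n\geq2$, some facet of $P$ is not parallel to $H$. Choose a point of its relative interior outside $H$. There are complex affine coordinates in which $H=\{z_1=0\}$, this point is $a=(1,0,\dots,0)$, and $P$ coincides with $\{\re z_2>0\}$ near $a$. Take $T(z)=(1,z_2,\dots,z_n)/z_1$. Near $T(a)=a$ the domain $T(P)$ coincides with $\{\re(w_2\bar w_1)>0\}$. For small real $x\neq0$ it contains both points $a\pm(ix,ix,0,\dots,0)$, but not their midpoint $a$. So $T(P)$ is not convex, and $P\notin\mathcal W_m$.
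\end{proof}

\end{document}
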